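\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\act}[2]{{}^{#1}#2}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Overgroups of subsystem subgroups]{Overgroups of subsystem subgroups in simply laced Chevalley groups: a proof via Heisenberg subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a simply laced root system, $\Delta$ a sufficiently large subsystem, and $R$ a commutative ring. By a theorem of Gvozdevsky, every overgroup $H$ of $E(\Delta,R)$ in the Chevalley group $G(\Phi,R)$ satisfies $E(\sigma)\le H\le\Stab_{G(\Phi,R)}(L_{\max}(\sigma))$ for a unique level $\sigma$. We give a shorter, self-contained proof under the same assumptions. All the generators of $E(\sigma)$ are extracted, by a single statement, from the Heisenberg subgroups attached to the roots of $\Delta$. Neither the normality of the elementary subgroup nor earlier computations of levels are needed.
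\end{abstract}

\maketitle

\section{Introduction}

Stabilisers of direct decompositions form one of Aschbacher's classes of subgroups in the finite classical groups \cite{Asch}. For a Chevalley group $G(\Phi,R)$ over a commutative ring, a similar role is played by the subsystem subgroups $E(\Delta,R)$. They are far from maximal, but for large $\Delta$ one expects their overgroups to admit a description.

The following results form the background of this paper.

\smallskip
$\bullet$ Borevich and Vavilov \cite{BV} described the overgroups of elementary block-diagonal subgroups in the general linear group. Other classical groups were treated by Vavilov and by Shchegolev; see \cite{Shch} and the references there.

$\bullet$ Vavilov and Shchegolev \cite{VSch} began the study of exceptional groups by attaching a system of ideals to every overgroup.

$\bullet$ Gvozdevsky settled the cases $A_{l-1}\le D_l$, $D_5\le E_6$ and $E_6\le E_7$ in \cite{GLevi}, and a large class of subsystems of simply laced systems in \cite{G2A1}. There the answer is given by nets of ideals.

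$\bullet$ In \cite{G} he obtained a general theorem for simply laced systems. It places each overgroup in a unique ``sandwich'' between two groups $E(\sigma)$ and $S(\sigma)$, where the level $\sigma$ is now a collection of modules. Normality of $E(\sigma)$ in $S(\sigma)$ is not part of the assertion; for nets of ideals that question is studied in \cite{GInside}.
\smallskip

We reprove the main theorem of \cite{G} in full; it is Theorem~\ref{main} below. The only proof known to us is the original one. Ours is simpler in three respects (statements of \cite{G} are numbered as in its arXiv version).

First, \cite{G} shows that the elementary level consists of modules, using \cite{VSch}, and then extracts generators from two kinds of unipotent subgroups. These are its Propositions 2, 7 and 8, with thirteen cases and subcases in total. We work with the largest submodules contained in the elementary level, and extract only from Heisenberg subgroups, where different components are separated by linear projections. One statement, Proposition~\ref{extraction}, then replaces all three.

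Second, the $A_2$-proof in \cite{G} produces an element of a parabolic subgroup, removes its Levi part by Taddei's normality theorem \cite{Taddei}, and combines several resulting congruences. We make a single coefficient vanish and arrive at once in a Heisenberg subgroup. The relation obtained in this way is weaker, since a coefficient is replaced by its square, but it turns out to be sufficient.

Third, we do not need the scheme-theoretic description of parabolic subgroups as stabilisers from \cite{G2A1}. Membership in a unipotent subgroup is read off from an exponential in characteristic zero.

Several ideas are borrowed. The definitions, the normaliser description of $L_{\max}(\sigma)$, Lemmas~\ref{roots} and \ref{tandem}--\ref{unique}, the Lie algebra spanned by tandems, and the two successive conjugations in \S\ref{SecMain} come from \cite{G,G2A1}. So does the special pair of root elements in \S\ref{Sec2A1}. The use of products of two root elements goes back to Vavilov and Gavrilovich \cite{VG}, and for generic elements we follow Stepanov \cite{Step}. Everything we use from these papers is proved here. Only the basic theory of Chevalley groups recalled in \S\ref{SecBasic} is assumed.

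Notation is fixed in \S\S\ref{SecBasic} and \ref{SecSpecific}, and \S\S\ref{SecAlg}--\ref{SecLevel} contain preparatory lemmas. In \S\ref{SecMain} we state the theorem and reduce it to two propositions. The extraction statement is proved in \S\ref{SecExtr}, and the two propositions in \S\S\ref{Sec2A1} and \ref{SecA2}.

\section{Basic notation}\label{SecBasic}

The facts in this section are standard; see \cite{St} and \cite[Part II, Ch.~1]{Jan}.

\subsection{Root systems and Chevalley groups}

Throughout, $\Phi$ is a root system of type $ADE$ with $(\alpha,\alpha)=2$ for all roots, $\Delta$ is a subsystem, and $R$ is a commutative ring with unity. We write $G=G(\Phi,R)$ for a Chevalley group of any isogeny type, $X_\alpha=\{x_\alpha(\xi):\xi\in R\}$ for its root subgroups, and $E(\Delta,R)$ for the subgroup generated by the $X_\alpha$ with $\alpha\in\Delta$.

The groups $X_\rho$ and $X_\delta$ commute if $(\rho,\delta)\ge0$. If $(\rho,\delta)=-1$, then
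\[
x_\rho(\xi)x_\delta(\eta)x_\rho(-\xi)=x_\delta(\eta)x_{\rho+\delta}(N_{\rho\delta}\xi\eta),\qquad N_{\rho\delta}=\pm1 .
\]

\subsection{Lie algebras}

Let $L=L(\Phi,R)=D\oplus\bigoplus_{\alpha\in\Phi}Re_\alpha$ be the Chevalley algebra. Here $D$ is spanned by the elements $h_\alpha=[e_\alpha,e_{-\alpha}]$, and $[e_\rho,e_\delta]=N_{\rho\delta}e_{\rho+\delta}$ when $(\rho,\delta)=-1$. Brackets always mean the Lie bracket. For $z\in L$, we denote by $z^\alpha$ the coefficient of $e_\alpha$ and by $\act gz$ the adjoint action of $g\in G$.

The algebra $L$ carries a $G$-invariant symmetric bilinear form $f$ with $f(z,e_\alpha)=z^{-\alpha}$. Over $\Z$ it is a rational multiple of the Killing form.

\subsection{Affine schemes}\label{generic}

The Chevalley--Demazure scheme $G(\Phi,-)$ is smooth over $\Z$, so its coordinate ring $\Z[G]$ is torsion-free. Hence $B=\Z[G][s,t]$ embeds in $B\otimes\Q$. Any $h\in G$ and $s,t\in R$ are the images of the generic element and of the two variables under a homomorphism $B\to R$.

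Suppose that some elements are given by formulas in $h,s,t$, and that we want to prove an identity between them, or their membership in a closed subscheme defined over $\Z$. It is then enough to do so over $B\otimes\Q$. We call this arguing \emph{generically}. Over a $\Q$-algebra we have $x_\alpha(\xi)=\exp(\xi e_\alpha)$ and $g\exp(z)g^{-1}=\exp(\act gz)$, and $\exp(z)$ acts on $L$ as $\exp(\ad z)$. We apply $\exp$ only to elements of Lie algebras of unipotent subgroups.

\section{Specific notation}\label{SecSpecific}

\subsection{The condition on the subsystem; blocks}

As in \cite{G}, we always assume the following.

\begin{itemize}
\item[$(*)$] No root of $\Phi$ is orthogonal to $\Delta$, and there is no subsystem $\Phi'\le\Phi$ of type $A_2$ such that $\Phi'\cap\Delta$ has type $A_1$ and $\Delta\sm\Phi'$ is orthogonal to $\Phi'$.
\end{itemize}

The \emph{block} $[\gamma]$ of a root $\gamma$ is the set of roots $\gamma'$ with $(\gamma',\alpha)=(\gamma,\alpha)$ for all $\alpha\in\Delta$. A root of $\Delta$ is alone in its block.

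\begin{lem}\label{roots}
Let $\gamma\in\Phi\sm\Delta$.
\begin{enumerate}
\item There is $\alpha\in\Delta$ with $(\gamma,\alpha)=-1$.
\item For each such $\alpha$ there is $\alpha'\in\Delta$ with $(\gamma,\alpha')=-1$ and $(\alpha,\alpha')\in\{0,1\}$.
\item The roots of $[\gamma]$ are pairwise orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from the first part of $(*)$. By the second part, some $\beta\in\Delta\sm\{\pm\alpha\}$ is not orthogonal to both $\gamma$ and $\alpha$. If $(\beta,\gamma)\ne0$, take $\alpha'=\pm\beta$. Otherwise choose the sign of $\beta$ so that $(\beta,\alpha)=-1$, and take $\alpha'=\alpha+\beta$. In this way we get $(\gamma,\alpha')=-1$ and $\alpha'\ne\pm\alpha$. The equality $(\alpha,\alpha')=-1$ would force $\gamma=-\alpha-\alpha'\in\Delta$. This proves (2).

Let $\gamma_1\ne\gamma_2$ lie in $[\gamma]$. Their sum has inner product $-2$ with the two distinct roots $\alpha,\alpha'$. By the Cauchy--Schwarz inequality its squared length exceeds $2$, so $(\gamma_1,\gamma_2)\ge0$. If $(\gamma_1,\gamma_2)=1$, then $\gamma_1-\gamma_2$ is a root orthogonal to $\Delta$, contrary to $(*)$.
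\end{proof}

\subsection{Components and projections}

Put $M_{[\gamma]}=\bigoplus_{\gamma'\in[\gamma]}Re_{\gamma'}$, and let $z^{[\gamma]}$ be the component of $z\in L$ in $M_{[\gamma]}$. If $\alpha\in\Delta$ and $(\gamma,\alpha)=\mp1$, then the reflection in $\alpha$ takes $[\gamma]$ to a block, denoted by $[\gamma]\pm\alpha$. For $\gamma\notin\Delta$ and $\alpha\in\Delta$ we have
\begin{equation}\label{component}
[z,e_\alpha]^{[\gamma]}=\begin{cases}[z^{[\gamma]-\alpha},e_\alpha]&\text{if }(\gamma,\alpha)=1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

For a root $\rho$ put $P_\rho=\ad e_\rho\circ\ad e_{-\rho}$. By the Jacobi identity, for $\delta\ne\pm\rho$,
\begin{equation}\label{projection}
P_\rho e_\delta=\begin{cases}e_\delta&\text{if }(\delta,\rho)=1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Let $\Gamma$ be a subsystem, and divide $\Phi\sm\Gamma$ into \emph{$\Gamma$-classes} according to the inner products with the roots of $\Gamma$. On the span of the $e_\delta$, $\delta\notin\Gamma$, the projection onto the span of the $\Gamma$-class of $\gamma$ is then
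\begin{equation}\label{class}
\prod_{\rho\in\Gamma,\ (\gamma,\rho)=1}P_\rho\ \cdot\prod_{\rho\in\Gamma,\ (\gamma,\rho)\ne1}(1-P_\rho).
\end{equation}

\subsection{Prelevels}

If $\alpha\in\Delta$ and $(\gamma,\alpha)=-1$, then by \eqref{projection} the map $\ad e_\alpha\colon M_{[\gamma]}\to M_{[\gamma]+\alpha}$ is an isomorphism with inverse $\ad e_{-\alpha}$.

\begin{defn}
A \emph{prelevel} is a collection $\sigma$ of $R$-submodules $\sigma_{[\gamma]}\le M_{[\gamma]}$, one for each block, such that $\sigma_{[\alpha]}=Re_\alpha$ for $\alpha\in\Delta$ and the isomorphisms above take $\sigma_{[\gamma]}$ onto $\sigma_{[\gamma]+\alpha}$.
\end{defn}

For $a\in M_{[\gamma]}$ put $x_{[\gamma]}(a)=\prod_{\gamma'\in[\gamma]}x_{\gamma'}(a^{\gamma'})$. The factors commute by Lemma~\ref{roots}, so $x_{[\gamma]}$ is a homomorphism. For a prelevel $\sigma$, let $E(\sigma)$ be the group generated by all the $x_{[\gamma]}(a)$ with $a\in\sigma_{[\gamma]}$.

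\section{Lie overalgebras}\label{SecAlg}

Let $L_\Delta$ be the subalgebra generated by the $e_\alpha$, $\alpha\in\Delta$. An \emph{overalgebra} is an $R$-subalgebra $K\le L$ containing $L_\Delta$. The modules $\lev(K)_{[\gamma]}=K\cap M_{[\gamma]}$ form a prelevel $\lev(K)$. Prelevels of this form are called \emph{almost levels}.

\begin{prop}\label{overalgebras}
Let $K$ be an overalgebra and $\sigma=\lev(K)$.
\begin{enumerate}
\item $K=(K\cap D)\oplus\bigoplus_{[\gamma]}\sigma_{[\gamma]}$.
\item The normaliser $N=\{z\in L:[z,K]\subseteq K\}$ is the largest overalgebra with $\lev(N)=\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z\in K$ and $\gamma\notin\Delta$, and consider the operator \eqref{class} for $\Gamma=\Delta$. It preserves $K$. By Lemma~\ref{roots} it has at least one factor $P_\rho$, so it maps $D+L_\Delta$ into $L_\Delta$. Hence it takes $z$ to an element of $z^{[\gamma]}+L_\Delta$, and $z^{[\gamma]}\in K$. This proves (1).

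The normaliser $N$ is a subalgebra containing $K$. If $z\in N\cap M_{[\gamma]}$ with $\gamma\notin\Delta$, choose $\alpha\in\Delta$ with $(\gamma,\alpha)=1$; then $z=P_\alpha z\in K$. Thus $\lev(N)=\sigma$. Let $K'$ be any overalgebra with $\lev(K')=\sigma$. An element of $K'\cap D$ commutes with $D$ and preserves every $K'\cap M_{[\gamma]}=\sigma_{[\gamma]}$, so by (1) it lies in $N$. By (1) applied to $K'$, we get $K'\le N$.
\end{proof}

Thus $N$ depends only on $\sigma$. We denote it by $L_{\max}(\sigma)$ and put $S(\sigma)=\Stab_G(L_{\max}(\sigma))$.

\begin{defn}
A \emph{level} is an almost level $\sigma$ with $E(\sigma)\le S(\sigma)$.
\end{defn}

\section{Tandems}

\begin{lem}\label{tandem}
Let $(y,v)$ be either $(x_\beta(\xi),\,\xi e_\beta)$, or $(x_\beta(\xi)x_\mu(\zeta),\,\xi e_\beta+\zeta e_\mu)$ with $(\beta,\mu)=1$. Let $h\in G$, $k=hyh^{-1}$ and $w=\act hv$. Then for all $z\in L$,
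\[
\act kz=z+[w,z]-f(w,z)\,w .
\]
\end{lem}

\begin{proof}
By invariance we may take $h=1$. For the first pair this is the usual action of a root element on the Chevalley basis. For the second pair it is a polynomial identity in $\xi,\zeta$, so we may assume that $\xi$ is invertible. Then $x_{\mu-\beta}(\pm\zeta/\xi)$ conjugates the first pair to the second.
\end{proof}

From now on we fix a group $H$ with $E(\Delta,R)\le H\le G$, and put
\[
\Omega=\{\act h{e_\beta}: h\in H,\ \beta\in\Delta\}.
\]
An element $l=\act h{e_\beta}$ of $\Omega$ comes together with $g=hx_\beta(1)h^{-1}\in H$; in \cite{G2A1} such a pair $(g,l)$ is called a \emph{tandem}. Since $\Omega$ is $H$-stable, Lemma~\ref{tandem} gives
\begin{equation}\label{closed}
l'+[l,l']-f(l,l')\,l\in\Omega\qquad\text{for all }l,l'\in\Omega .
\end{equation}

\section{The condition on the ground ring}

In some cases we need the following assumption.
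\begin{itemize}
\item[$(**)$] No residue field of $R$ is $\F_2$.
\end{itemize}

\begin{lem}\label{square}
Assume $(**)$. Let $A$ be a submodule of an $R$-module, and let $x,y$ be elements with $tx+t^2y\in A$ for all $t\in R$. Then $x\in A$.
\end{lem}

\begin{proof}
We have $(t^2-t)x=t^2(x+y)-(tx+t^2y)\in A$. By $(**)$, no maximal ideal contains all the elements $t^2-t$.
\end{proof}

\section{Level computation}\label{SecLevel}

\begin{lem}\label{unique}
If $\sigma$ is an almost level with $E(\sigma)\le H\le S(\sigma)$, then $\sigma_{[\gamma]}=\{a\in M_{[\gamma]}:x_{[\gamma]}(a)\in H\}$ for every block.
\end{lem}

\begin{proof}
Only the inclusion $\supseteq$ for $\gamma\notin\Delta$ needs proof. Let $x_{[\gamma]}(a)\in H$, and choose $\alpha\in\Delta$ with $(\gamma,\alpha)=-1$. The element $\act{x_{[\gamma]}(a)}{e_\alpha}$ lies in $L_{\max}(\sigma)$, and its component in $M_{[\gamma]+\alpha}$ is $[a,e_\alpha]$. By Proposition~\ref{overalgebras} this component lies in $\sigma_{[\gamma]+\alpha}$. Hence $a\in\sigma_{[\gamma]}$.
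\end{proof}

We do not yet know that the sets in Lemma~\ref{unique} are modules, and we will not need to. Instead we use the modules
\[
\tau_{[\gamma]}=\{a\in M_{[\gamma]}: x_{[\gamma]}(ta)\in H\text{ for all }t\in R\}.
\]

\begin{lem}\label{tau}
The collection $\tau$ is a prelevel.
\end{lem}

\begin{proof}
Clearly $\tau_{[\alpha]}=Re_\alpha$ for $\alpha\in\Delta$. The element $x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)\in H$ takes $e_\gamma$ to $[e_\alpha,e_\gamma]$ whenever $(\gamma,\alpha)=-1$. So it conjugates $x_{[\gamma]}(a)$ to $x_{[\gamma]+\alpha}([e_\alpha,a])$.
\end{proof}

\section{The main result and the plan of its proof}\label{SecMain}

The assumption on the ring can be traded for a further assumption on the subsystem.
\begin{itemize}
\item[$(*{*}*)$] No block consists of three roots, and for every $\gamma\in\Phi\sm\Delta$ there are $\alpha_1,\alpha_2\in\Delta$ with $(\gamma,\alpha_1)=(\gamma,\alpha_2)=-1$ and $(\alpha_1,\alpha_2)=1$.
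\end{itemize}

\begin{thm}[Gvozdevsky \cite{G}]\label{main}
Let $\Phi$ be of type $ADE$, let $\Delta\le\Phi$ satisfy $(*)$, and let $R$ be a commutative ring. Suppose that $(**)$ or $(*{*}*)$ holds. Then for every group $H$ with $E(\Delta,R)\le H\le G(\Phi,R)$ there is exactly one level $\sigma$ such that
\[
E(\sigma)\le H\le S(\sigma).
\]
\end{thm}

The hypotheses of the theorem are in force for the rest of the paper. The theorem is a consequence of the next statement.

\begin{prop}\label{linear}
We have $l^{[\gamma]}\in\tau_{[\gamma]}$ for all $l\in\Omega$ and all $\gamma\in\Phi$.
\end{prop}

\begin{proof}[Proposition~\ref{linear} implies Theorem~\ref{main}]
Let $K$ be the $R$-span of $\Omega$. By \eqref{closed} it is an overalgebra; put $\sigma=\lev(K)$. The group $H$ stabilises $K$, and hence also its normaliser $L_{\max}(\sigma)$. So $H\le S(\sigma)$. An element of $\sigma_{[\gamma]}$ is a linear combination of components $l^{[\gamma]}$ with $l\in\Omega$, so it lies in $\tau_{[\gamma]}$. Therefore $E(\sigma)\le H$, and in particular $\sigma$ is a level. Uniqueness follows from Lemma~\ref{unique}.
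\end{proof}

In turn, Proposition~\ref{linear} follows from two weaker statements. In both of them $l\in\Omega$, $\gamma\in\Phi\sm\Delta$, and $\alpha_1,\alpha_2\in\Delta$ satisfy $(\gamma,\alpha_1)=(\gamma,\alpha_2)=-1$.

\begin{prop}\label{orth}
If $(\alpha_1,\alpha_2)=0$ and $(**)$ holds, then $l^{-\alpha_1}\,l^{[\gamma]}\in\tau_{[\gamma]}$.
\end{prop}

\begin{prop}\label{acute}
If $(\alpha_1,\alpha_2)=1$, then $(l^{-\alpha_1})^2\,l^{[\gamma]}\in\tau_{[\gamma]}$.
\end{prop}

\begin{proof}[Propositions~\ref{orth} and \ref{acute} imply Proposition~\ref{linear}]
We may assume that $\gamma\notin\Delta$. By Lemma~\ref{roots} or by $(*{*}*)$, one of the two propositions applies to some triple $(\gamma,\alpha,\alpha')$. It also applies to the reflection of this triple in $\alpha$, which begins with $\gamma+\alpha,-\alpha$. For $z\in L$, let $p(z)$ and $q(z)$ be the classes of $z^{[\gamma]}$ and $[e_{-\alpha},z^{[\gamma]+\alpha}]$ in $M_{[\gamma]}/\tau_{[\gamma]}$. Since $\tau$ is a prelevel, we obtain
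\begin{equation}\label{cubic}
(z^{-\alpha})^2\,p(z)=0,\qquad (z^{\alpha})^2\,q(z)=0\qquad\text{for all }z\in\Omega .
\end{equation}

Fix $l\in\Omega$ and write $b=l^\alpha$, $c=l^{-\alpha}$, $p=p(l)$, $q=q(l)$. By \eqref{closed}, the elements
\[
m=e_\alpha+[l,e_\alpha]-c\,l,\qquad n=e_{-\alpha}+[m,e_{-\alpha}]-m^\alpha m
\]
lie in $\Omega$. Formula \eqref{component} gives $p(m)=-cp$ and $q(m)=-p-cq$, and then
\[
p(n)=-q(m)-m^\alpha p(m)=(1+cm^\alpha)p+cq .
\]
Both $m^{-\alpha}$ and the component of $m$ in $D$ are multiples of $c$, so $n^{-\alpha}\in1+cR$. Thus \eqref{cubic} for $z=n$ gives $(1+cr)p\in Rcq$ for some $r\in R$. Multiplying by $1-cr$ and using $c^2p=0$, we get $p\in Rcq$.

The same argument for $\gamma+\alpha,-\alpha$ gives $q\in Rbp$. Hence $p=r'bc\,p$ for some $r'\in R$, and so $p=(r'bc)^2p=0$.
\end{proof}

\section{Extraction of generators}\label{SecExtr}

\subsection{Heisenberg subgroups}

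For $\alpha\in\Delta$ put
\[
V_\alpha=\bigoplus_{(\delta,\alpha)=1}Re_\delta,\qquad U_\alpha=\langle X_\delta:(\delta,\alpha)\ge1\rangle .
\]
The group $U_\alpha$ is the group of points of a closed subgroup scheme. Once the roots are ordered, its elements are uniquely written as $u=x_\alpha(\eta)\prod_{(\delta,\alpha)=1}x_\delta(\xi_\delta)$, and the coordinates $\eta,\xi_\delta$ are regular functions. By the commutator formula,
\[
\pi_\alpha\colon U_\alpha\to V_\alpha,\qquad u\mapsto\sum\xi_\delta e_\delta,
\]
is a homomorphism with kernel $X_\alpha\le H$. By the same formula, for any root $\rho\in\Phi$ orthogonal to $\alpha$, the group $X_\rho$ normalises $U_\alpha$ and
\begin{equation}\label{equivariance}
\pi_\alpha\big(x_\rho(\xi)\,u\,x_\rho(-\xi)\big)=(1+\xi\ad e_\rho)\,\pi_\alpha(u).
\end{equation}
Over a $\Q$-algebra, since $[V_\alpha,V_\alpha]$ lies in the line of $e_\alpha$ and commutes with $V_\alpha$, the Campbell--Hausdorff formula gives
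\begin{equation}\label{exp}
\exp(a+\eta e_\alpha)\in U_\alpha,\qquad\pi_\alpha(\exp(a+\eta e_\alpha))=a\qquad(a\in V_\alpha).
\end{equation}

Define the $R$-submodule
\[
A_\alpha=\{a\in V_\alpha: Ra\subseteq\pi_\alpha(H\cap U_\alpha)\}.
\]
Since $X_\alpha\le H$, we have $A_\alpha\cap M_{[\gamma]}=\tau_{[\gamma]}$ whenever $(\gamma,\alpha)=1$. In particular, $A_\alpha$ contains $e_\delta$ for all $\delta\in\Delta$ with $(\delta,\alpha)=1$.

\subsection{The extraction statement}

\begin{prop}\label{extraction}
If $\alpha\in\Delta$ and $a\in A_\alpha$, then $a^{[\gamma]}\in\tau_{[\gamma]}$ for every block $[\gamma]$.
\end{prop}

Projections will reduce the proposition to the following situation.

\begin{lem}\label{pair}
Let $\alpha,\beta\in\Delta$ and $\gamma\in\Phi$ satisfy $(\alpha,\beta)=(\gamma,\beta)=-1$ and $(\gamma,\alpha)=1$. Suppose that $a'+a''\in A_\alpha$, where $a'\in M_{[\gamma]}$ and $a''$ involves only roots orthogonal to $\beta$. Then $a'\in\tau_{[\gamma]}$.
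\end{lem}

\begin{proof}
Write $a'=\sum_{i=1}^r\xi_ie_{\gamma_i}$ with distinct $\gamma_i\in[\gamma]$. For each $s\in R$ the group $H$ contains $x_{[\gamma]}(sa')\prod_\delta x_\delta(s(a'')^\delta)$, where the last product commutes with $X_\beta$. Therefore $H$ contains the conjugate of $X_\beta$ by $x_{[\gamma]}(sa')$. We have $X_\beta\le U_{\alpha+\beta}$, and the $\gamma_i$ are orthogonal to $\alpha+\beta$. So \eqref{equivariance} shows that
\[
\prod_{i=1}^r(1+s\xi_i\ad e_{\gamma_i})\,e_\beta\in A_{\alpha+\beta}.
\]
The roots occurring in the coefficient of $s^j$ have inner product $j-1$ with $\alpha$. Hence the coefficient of $s^3$ is a multiple of $e_\alpha$, and the higher ones vanish. Since $e_\beta,e_\alpha\in A_{\alpha+\beta}$, we conclude that for all $s\in R$,
\begin{equation}\label{sharp}
s\,[a',e_\beta]+s^2a^\sharp\in A_{\alpha+\beta},\qquad\text{where }\ a^\sharp=\sum_{i<j}\xi_i\xi_j\,[e_{\gamma_i},[e_{\gamma_j},e_\beta]].
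\end{equation}
It suffices to show that $[a',e_\beta]\in A_{\alpha+\beta}$. Indeed, this element then lies in $\tau_{[\gamma]+\beta}$, and $\tau$ is a prelevel.

If $r\le1$, then $a^\sharp=0$, and we are done.

If $r=2$, then $a^\sharp\in Re_\delta$ for the root $\delta=\gamma_1+\gamma_2+\beta$. We have $(\delta,\alpha+\beta)=1$ and $(\delta,-\alpha)=-1$, while the roots in $[a',e_\beta]$ are orthogonal to $\alpha$. So the case $r=1$ applies to $a^\sharp+[a',e_\beta]$, with $(\alpha+\beta,-\alpha,\delta)$ in place of $(\alpha,\beta,\gamma)$. It gives $a^\sharp\in\tau_{[\delta]}\le A_{\alpha+\beta}$, and we are done by \eqref{sharp}.

If $r\ge3$, then for any $\gamma'\in[\gamma]\sm\{\gamma_1,\gamma_2\}$ the vector $\gamma_1+\gamma_2+\gamma'+\beta$ has squared length $2$ and inner product $2$ with $\alpha$. So it equals $\alpha$, which determines $\gamma'$. Thus $[\gamma]$ has exactly three roots. Consequently $(**)$ holds, and Lemma~\ref{square} applies to \eqref{sharp}.
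\end{proof}

\begin{proof}[Proof of Proposition~\ref{extraction}]
Let $\Gamma=\Delta\cap\alpha^\perp$. By \eqref{equivariance}, the module $A_\alpha$ is stable under $\ad e_\rho$ for $\rho\in\Gamma$, and hence under the projections \eqref{class}. So we may assume that all the roots occurring in $a$ lie in one $\Gamma$-class. We may also discard those that belong to $\Delta$. If $\Delta=\Gamma\cup\{\pm\alpha\}$, then $a$ now lies in a single $M_{[\gamma]}$, and there is nothing left to prove.

Otherwise choose $\beta\in\Delta$ with $(\alpha,\beta)=-1$. Let $\delta$ be any root with $(\delta,\alpha)=1$ other than $\alpha+\beta$ and $-\beta$. Then $(\delta,\alpha+\beta)\le1$ and $(\delta,\beta)\ge-1$, so $(\delta,\beta)$ is $-1$ or $0$. Accordingly, $\delta+\beta$ or $\delta-\alpha-\beta$ is a root orthogonal to $\alpha$. For $\delta\in\Delta$ this shows that $\Delta$ lies in the linear span of $\Gamma$, $\alpha$ and $\beta$.

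Write $a=a'+a''$, where the roots in $a'$ and $a''$ have inner products $-1$ and $0$ with $\beta$, respectively. By the previous paragraph, each of $a'$ and $a''$ involves at most one block. Lemma~\ref{pair} shows that $a'$ lies in the corresponding module of $\tau$. Then $a''=a-a'\in A_\alpha$, so the same is true of $a''$.
\end{proof}

\section{The $2A_1$-proof}\label{Sec2A1}

Here we prove Proposition~\ref{orth}. Let $l=\act h{e_\beta}$ and $g=hx_\beta(1)h^{-1}$, where $h\in H$ and $\beta\in\Delta$, and write $c_i=l^{-\alpha_i}$.

The inner product with $\alpha_1+\alpha_2$ defines a grading $L=L_{-2}\oplus\dots\oplus L_2$. The subalgebra $L_2$ is abelian and is contained in $V_{\alpha_1}\oplus Re_{\alpha_1}\oplus Re_{\alpha_2}$. For $t\in R$ put
\begin{gather*}
v=c_2e_{\alpha_1}-c_1e_{\alpha_2},\qquad w=\act gv,\\
y_t=x_{\alpha_1}(tc_2)\,x_{\alpha_2}(-tc_1),\qquad k_t=gy_tg^{-1}\in H,\qquad m_t=\act{k_t}{e_{\alpha_1}} .
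\end{gather*}
Since $f(l,v)=0$, Lemma~\ref{tandem} gives $w=v+[l,v]$. As $v\in L_2$, it follows that $w\in L_0\oplus L_1\oplus L_2$.

Generically (see \S\ref{generic}) we have $k_t=\exp(tw)$. Hence $m_t\in L_2$, and
\[
k_t\,x_{\alpha_1}(s)\,k_t^{-1}\,x_{\alpha_2}(-s\,m_t^{\alpha_2})=\exp\big(s(m_t-m_t^{\alpha_2}e_{\alpha_2})\big).
\]
By \eqref{exp}, the left-hand side lies in $U_{\alpha_1}$, and its image under $\pi_{\alpha_1}$ is $s$ times the component of $m_t$ in $V_{\alpha_1}$. This conclusion specialises to $R$, where the left-hand side lies in $H$ for all $s$. So that component belongs to $A_{\alpha_1}$. For the root $\delta=\gamma+\alpha_1+\alpha_2$, Proposition~\ref{extraction} now gives
\[
m_t^{[\delta]}\in\tau_{[\delta]}\qquad\text{for all }t\in R .
\]

The action of $y_t$ on $L$ is a polynomial in $t$ with linear coefficient $\ad v$. Its coefficient of $t^j$ raises degrees by $2j$, and therefore vanishes for $j>2$. Thus $m_t=e_{\alpha_1}+t[w,e_{\alpha_1}]+t^2z$ with $z\in L$ independent of $t$. By Lemma~\ref{square}, $[w,e_{\alpha_1}]^{[\delta]}\in\tau_{[\delta]}$. Finally, by \eqref{component},
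\[
[w,e_{\alpha_1}]^{[\delta]}=[w^{[\gamma]+\alpha_2},e_{\alpha_1}]=-c_1\big[[l^{[\gamma]},e_{\alpha_2}],e_{\alpha_1}\big].
\]
Since $\tau$ is a prelevel, $c_1l^{[\gamma]}\in\tau_{[\gamma]}$. \qed

\section{The $A_2$-proof}\label{SecA2}

Here we prove Proposition~\ref{acute}, with $h$, $g$, $l$ and $c_i$ as in \S\ref{Sec2A1}. The root $\mu=\alpha_1-\alpha_2\in\Delta$ satisfies $(\mu,\alpha_1)=1$ and $(\mu,\gamma)=0$. Define $\eps=\pm1$ by $[e_{-\alpha_1},e_\mu]=\eps e_{-\alpha_2}$, and put
\begin{gather*}
\xi=\eps c_1-c_2\,l^{-\mu},\qquad\zeta=c_1c_2,\\
v=\xi e_{\alpha_1}+\zeta e_\mu,\qquad w=\act gv,\qquad k=g\,x_{\alpha_1}(\xi)x_\mu(\zeta)\,g^{-1}\in H .
\end{gather*}
The coefficients are chosen to make $w^{-\alpha_2}$ vanish. Indeed, $f(l,v)=\xi c_1+\zeta l^{-\mu}=\eps c_1^2$, so $w=v+[l,v]-\eps c_1^2\,l$ by Lemma~\ref{tandem}. Since $-\alpha_1-\alpha_2$ is not a root, $[l,v]^{-\alpha_2}=\eps\zeta c_1=\eps c_1^2c_2$. By \eqref{component}, $[l,v]^{[\gamma]}=0$. Therefore
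\[
w^{-\alpha_2}=0,\qquad w^{[\gamma]}=-\eps c_1^2\,l^{[\gamma]} .
\]

Now apply Lemma~\ref{tandem} to $k$. As $f(w,e_{\alpha_2})=w^{-\alpha_2}=0$, we get
\[
m:=\act k{e_{\alpha_2}}=e_{\alpha_2}+[w,e_{\alpha_2}]\in V_{\alpha_2}\oplus Re_{\alpha_2}.
\]
These computations hold over any ring, and generically $kx_{\alpha_2}(s)k^{-1}=\exp(sm)$. As in \S\ref{Sec2A1}, it follows from \eqref{exp} that the component of $m$ in $V_{\alpha_2}$ belongs to $A_{\alpha_2}$. By Proposition~\ref{extraction},
\[
m^{[\gamma]+\alpha_2}=-\eps c_1^2\,[l^{[\gamma]},e_{\alpha_2}]\in\tau_{[\gamma]+\alpha_2}.
\]
Since $\tau$ is a prelevel, $c_1^2\,l^{[\gamma]}\in\tau_{[\gamma]}$. This proves Proposition~\ref{acute} and completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

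\bibitem{BV} Z.~I.~Borevich and N.~A.~Vavilov, \emph{Arrangement of subgroups in the general linear group over a commutative ring}, Trudy Mat. Inst. Steklov. \textbf{165} (1984), 24--42.

\bibitem{GLevi} P.~Gvozdevsky, \emph{Overgroups of Levi subgroups I. The case of abelian unipotent radical}, St. Petersburg Math. J. \textbf{31} (2020), no.~6, 969--999.

\bibitem{G2A1} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: $2A_1$-proof}, St. Petersburg Math. J. \textbf{32} (2021), no.~6, 1011--1031.

\bibitem{G} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: nonideal levels}, St. Petersburg Math. J. \textbf{33} (2022), no.~6, 897--925; arXiv:2107.01258.

\bibitem{GInside} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: inside a sandwich}, Algebra i Analiz \textbf{34} (2022), no.~4, 47--73.

\bibitem{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

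\bibitem{Shch} A.~Shchegolev, \emph{Overgroups of elementary block-diagonal subgroups in the classical symplectic group over an arbitrary commutative ring}, arXiv:1709.07038.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Step} A.~Stepanov, \emph{Structure of Chevalley groups over rings via universal localization}, J. Algebra \textbf{450} (2016), 522--548.

\bibitem{Taddei} G.~Taddei, \emph{Normalit\'e des groupes \'el\'ementaires dans les groupes de Chevalley sur un anneau}, Contemp. Math. \textbf{55}, Part II (1986), 693--710.

\bibitem{VG} N.~A.~Vavilov and M.~R.~Gavrilovich, \emph{An $A_2$-proof of structure theorems for Chevalley groups of types $E_6$ and $E_7$}, St. Petersburg Math. J. \textbf{16} (2005), no.~4, 649--672.

\bibitem{VSch} N.~A.~Vavilov and A.~V.~Shchegolev, \emph{Overgroups of subsystem subgroups in exceptional groups: levels}, Zap. Nauchn. Sem. POMI \textbf{400} (2012), 70--126.

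\end{thebibliography}

\end{document}
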